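\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nuc}{\mathfrak{n}(\mathcal{K})}
\renewcommand{\Re}{\operatorname{Re}}

\title{On minimal compacts without\\ strictly plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
A compact set which is minimal among those carrying no strictly
plurisubharmonic function is shown to be $1$-pseudoconcave. This leads to a
short and elementary proof of Shcherbina's criterion for the existence of such
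a function near a compact subset of a complex manifold.}

\section{Introduction}

A strictly plurisubharmonic function is the starting point of many
constructions in several complex variables. By Grauert \cite{Gr}, a manifold
exhausted by a smooth function of this kind is Stein, and by Sibony
\cite{Si81}, a manifold carrying a bounded one is Kobayashi hyperbolic. It is
therefore useful to know near which compact sets such functions exist.

\begin{definition}
We call a compact subset of a complex manifold \emph{good} if some open
neighbourhood of it carries a $C^\infty$ strictly plurisubharmonic function,
and \emph{bad} otherwise. The empty set is good.
\end{definition}

Shcherbina \cite{Sh} found the following criterion, of which we give a new
proof.

\begin{main}[Shcherbina]
A compact subset $\K$ of a complex manifold $\M$ is good if and only if it
contains no $1$-pseudoconcave set.
\end{main}

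Pseudoconcavity is defined by Hartogs figures, following Rothstein \cite{Ro},
and pseudoconcave sets are closed and nonempty. The manifold $\M$ is Hausdorff,
second countable and of pure dimension $n\ge1$.

We know of three earlier proofs. The original one \cite{Sh} replaces Hartogs
figures by spherical hats, builds a special plurisubharmonic function on a hat
as an infinite series, studies all sets obtained from $\K$ by finitely many
spherical cuts, and ends with an induction along a sequence of cuts. The second
is Sibony's proof of the `if' part, reported in \cite[Section 1]{Sh}. The
Hahn--Banach theorem produces a nonzero positive $dd^c$-closed current on a bad
set (\cite[Proposition 2.1]{Si18}, \cite[Proposition 3.1]{Si20}), and the
support of this current is $1$-pseudoconcave \cite[Corollary 2.6]{FS}. Short
versions of the last step, in terms of the local maximum property, are given in
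\cite{BM} and \cite[Lemma 2.2]{DT}. The third proof, by S{\l}odkowski
\cite[Corollary 2.2]{Sl22}, rests on a decomposition of the core of $\K$ into
Liouville sets. To reach the full statement above, each route also uses the
equivalence of $1$-pseudoconcavity with the local maximum property \cite{Sl86}.

Our argument is the following. Every bad set contains a minimal bad set $A$. If
$A$ were not $1$-pseudoconcave, a single Hartogs figure would give a function
$\psi$, plurisubharmonic near $A$ and strictly so on a nonempty open part of
$A$. By minimality, the rest of $A$ has a strictly plurisubharmonic function
$\varphi$, and then $\varphi+C\psi$ shows that $A$ is good. No currents,
duality, sequences of cuts or cores are involved. Both implications are proved
directly from Rothstein's definition, using only calculus and Zorn's lemma.

Section 2 contains the definition of pseudoconcavity and the formula for
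$\psi$. Minimal bad sets are treated in Section 3, and the proof of the Main
Theorem is finished in Section 4. Section 5, which is not needed for that
proof, recovers by the same method the two theorems of \cite{Sh} on the nucleus
of an arbitrary compact set.

\begin{remark}
What is new here is the passage to a minimal bad set; the local tools are
known. The function $-\log|z_1|+\varepsilon\|z\|^2$ is applied to Hartogs
figures in \cite[Proposition 2.1]{Sh}, following \cite{HST}. Truncating a local
plurisubharmonic function and extending it by zero is a standard device, used
for instance in \cite[Lemma 2.2]{DT}. The sum $\varphi+C\psi$ is the inductive
step of \cite[Section 4]{Sh}. The `only if' part is a consequence of
\cite{Sl86}, which we reprove with the classical Levi polynomial. Minimal
\emph{pseudoconcave} sets occur in \cite[Proposition 1.5]{Sl22}, where they
serve for the `only if' part. Finally, Lemma~\ref{minimal} is an instance of
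Brouwer's reduction theorem, and a minimal closed set replaces duality in a
similar way in Ransford's proof of the Bishop--Stone--Weierstrass theorem
\cite{Ra}.
\end{remark}

\section{Preliminaries}

Write $z=(z_1,z')\in\C\times\C^{n-1}$. Let $\|\cdot\|$ be the Euclidean norm,
$\|\cdot\|_\infty$ the maximum norm and $\Delta^n$ the open unit polydisc. For
$r_1,r_2\in(0,1)$ we have the \emph{Hartogs figure}
\[
H=\{z\in\Delta^n:\ |z_1|<r_1\ \text{ or }\ \|z'\|_\infty>r_2\}.
\]
(If $n=1$, the second alternative is absent.)

\begin{definition}\label{concave}
A nonempty closed set $A\subset\M$ is \emph{$1$-pseudoconcave} if
\[
\Phi(H)\cap A=\emptyset\quad\Longrightarrow\quad\Phi(\Delta^n)\cap A=\emptyset
\]
for all Hartogs figures $H$ and all injective holomorphic maps
$\Phi\colon\Delta^n\to\M$.
\end{definition}

Recall that such a map $\Phi$ is a biholomorphism onto an open subset of $\M$.
When the implication fails, we obtain the function needed in Section 3.

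\begin{lemma}\label{bump}
Let $A\subset\M$ be a closed set which misses $\Phi(H)$ but meets
$\Phi(\Delta^n)$. Then there is a smooth function $\psi\ge0$ on $\M$, supported
in $\Phi(\Delta^n)$, such that
\begin{enumerate}
\item[(1)] $\psi$ is plurisubharmonic near $A$;
\item[(2)] $\psi$ is strictly plurisubharmonic near every point of $A$ at which
$\psi>0$;
\item[(3)] $\psi>0$ at some point of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Delta^n$ with its image and put $D=\Delta^n\setminus\{z_1=0\}$. On
$A\cap\Delta^n$ we have $|z_1|\ge r_1$ and $\|z'\|_\infty\le r_2$. Fix
$p\in A\cap\Delta^n$ and take $\varepsilon>0$ so small that the strictly
plurisubharmonic function
\[
u(z)=-\log|z_1|+\varepsilon\,(\|z\|^2-2n),\qquad z\in D,
\]
is positive at $p$. Since $\|z\|^2<n$ on $D$, the set
$E=\{z\in A\cap D: u(z)\ge0\}$ is a closed subset of
\[
\{r_1\le|z_1|\le e^{-\varepsilon n},\ \|z'\|_\infty\le r_2\}\subset D,
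\]
and so it is compact. Choose a smooth function $\theta\ge0$ with compact
support in $D$ and equal to $1$ near $E$. Let $\chi(t)=te^{-1/t}$ for $t>0$ and
$\chi(t)=0$ for $t\le0$. This function is smooth, and $\chi',\chi''>0$ for
$t>0$. Set
\[
\psi=\theta\cdot(\chi\circ u)\ \text{ on } D,\qquad
\psi=0\ \text{ on }\M\setminus D .
\]
Near $E$ we have $\psi=\chi\circ u$, which is plurisubharmonic, and strictly so
where it is positive. At a point of $A\setminus E$, either $u<0$ or the point
lies outside $D$; in both cases $\psi$ vanishes nearby. This gives (1) and (2),
and (3) holds because $\psi(p)=\chi(u(p))>0$.
\end{proof}

\section{Construction and properties of minimal bad sets}

A bad set is called \emph{minimal} if all its proper compact subsets are good.

\begin{lemma}\label{minimal}
Every bad set contains a minimal bad set.
\end{lemma}

\begin{proof}
Consider a nonempty family of bad subsets, totally ordered by inclusion. By
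compactness, every open neighbourhood of its intersection contains a member of
the family, and hence carries no smooth strictly plurisubharmonic function. So
the intersection is bad, and Zorn's lemma applies.
\end{proof}

\begin{theorem}\label{key}
Every minimal bad set $A$ is $1$-pseudoconcave.
\end{theorem}

\begin{proof}
Being bad, $A$ is nonempty. Suppose that it is not $1$-pseudoconcave, and take
$\psi$ from Lemma~\ref{bump}. By (3), $A'=A\cap\{\psi=0\}$ is a proper compact
subset of $A$, so it is good. Multiplying by a cut-off function, we get a
smooth function $\varphi$ on $\M$ which is strictly plurisubharmonic on an open
set $U\supset A'$. (If $A'=\emptyset$, take $\varphi=0$ and $U=\emptyset$.)

By (2), the Levi form of $\psi$ is positive definite at all points of the
compact set $A\setminus U$. Hence so is the Levi form of $\varphi+C\psi$, for a
large constant $C>0$. At the points of $A\cap U$ the latter form is positive
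definite too, by (1) and the choice of $\varphi$. By continuity,
$\varphi+C\psi$ is strictly plurisubharmonic near $A$. This is impossible,
since $A$ is bad.
\end{proof}

\section{Proof of the Main Theorem}

\noindent{\bf Case 1.} {\sl $\K$ contains a $1$-pseudoconcave set $A$.}

\medskip
We show that $\K$ is bad. Suppose that $\varphi$ is smooth and strictly
plurisubharmonic near $\K$. Take holomorphic coordinates $z$ centred at a
maximum point of $\varphi|_A$, and let $T$ be the second order Taylor
polynomial of $\varphi-\varphi(0)$ at $0$. Fix $\varepsilon>0$ so small that
$q=T-\varepsilon\|z\|^2$ is strictly plurisubharmonic. Then $q(0)=0$, and
$q\le-\varepsilon\|z\|^2+o(\|z\|^2)$ on $A$. So there is a closed ball $B$
centred at $0$ with $q<0$ on $(A\cap B)\setminus\{0\}$.

We claim that some translate $\rho(z)=q(z+a)$ attains its maximum over
$A\cap B$ at an interior point $p$ of $B$ with $d\rho(p)\ne0$. If $dq(0)\ne0$,
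take $a=p=0$. Otherwise $q$ is a real quadratic form with positive Laplacian,
so $q(a)>0$ for some arbitrarily small $a$. Choose such an $a$ so small that
$\rho<0$ on the compact set $A\cap\partial B$. As $\rho(0)>0$, the maximum is
attained at an interior point $p$, and $q(p+a)>0$. By Euler's identity a
quadratic form vanishes at its critical points, so $d\rho(p)\neq0$.

Since $\rho$ is a strictly plurisubharmonic polynomial of degree two,
\[
\rho(z)-\rho(p)=\Re f(z)+L(z-p),
\]
where $L$ is a positive definite Hermitian form and $f$ is a holomorphic
polynomial with $f(p)=0$ and $df(p)\ne0$. Complete $w_1=f$ to holomorphic
coordinates $w$ centred at $p$. On a small neighbourhood $W\subset B$ of $p$ we
have $L(z-p)\ge c\|w\|^2$ for some $c>0$, and therefore
\begin{equation}\label{ball}
\Re w_1+c\|w\|^2\le0\quad\text{on }A\cap W .
\end{equation}
In the coordinates $w$, define an injective holomorphic map by
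\[
\Phi(\zeta)=\big(\delta^3(1+2\zeta_1),\ \delta\zeta'\big),\qquad
\zeta\in\Delta^n,
\]
where $0<\delta<c/4$ is so small that $\Phi(\Delta^n)\subset W$. Let
$w=\Phi(\zeta)$. If $|\zeta_1|<1/2$, then $\Re w_1>0$. If
$\|\zeta'\|_\infty>1/2$, then
$\Re w_1+c\|w\|^2>-\delta^3+c\delta^2/4>0$. Thus \eqref{ball} gives
$\Phi(H)\cap A=\emptyset$ for the Hartogs figure with $r_1=r_2=1/2$. But
$\Phi(-1/2,0)=p\in A$, contrary to Definition~\ref{concave}.

\medskip
\noindent{\bf Case 2.} {\sl $\K$ contains no $1$-pseudoconcave set.}

\medskip
By Theorem~\ref{key}, $\K$ contains no minimal bad set. By
Lemma~\ref{minimal}, it is good. \qed

\section{Applications}

\noindent{\bf 1. The nucleus.}
Let $\nuc$ be the closure of the union of all $1$-pseudoconcave subsets of
$\K$. If $\Phi(H)$ misses $\nuc$, then the open set $\Phi(\Delta^n)$ misses
each of these subsets, and so it misses $\nuc$. Hence $\nuc$ is either empty or
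the largest $1$-pseudoconcave subset of $\K$. It is the \emph{nucleus} of
\cite[Theorem 3.1]{Sh}. The argument of Section 3 also yields the following
refinement of the Main Theorem, which is \cite[Theorem 4.1]{Sh}.

\begin{theorem}[Shcherbina]
For every open set $V\supset\nuc$ there are an open set $U\supset\K$ and a
smooth plurisubharmonic function $\varphi\ge0$ on $U$ which vanishes on $\nuc$
and is positive and strictly plurisubharmonic at each point of $U\setminus V$.
\end{theorem}

\begin{proof}
Consider the compact sets $X$ with $\nuc\subset X\subset\K$, and call $X$
\emph{$V$-good} if there is such a pair $(U,\varphi)$ with $U\supset X$ in
place of $U\supset\K$. The pair $(V,0)$ shows that $\nuc$ is $V$-good. If $\K$
is not, the proof of Lemma~\ref{minimal} gives a set $A$ which is minimal among
the sets $X$ that are not $V$-good. It is strictly larger than $\nuc$, hence
not $1$-pseudoconcave. Take $\Phi$, $H$ and $\psi$ as in Lemma~\ref{bump}.
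Since $\Phi(H)$ misses $\nuc$, so does $\Phi(\Delta^n)$, and $\psi=0$ on
$\nuc$.

By minimality, $A\cap\{\psi=0\}$ is $V$-good, with a pair $(U,\varphi)$. After
cutting off $\varphi$ and shrinking $U$, we may assume that $\varphi$ is smooth
and nonnegative on $\M$. For large $C$, the function $\varphi+C\psi$ is
positive and strictly plurisubharmonic on an open set $U_1\supset A\setminus U$.
Let $U_2\supset A$ be an open set on which $\psi$ is plurisubharmonic. The pair
$\big(U_1\cup(U\cap U_2),\,\varphi+C\psi\big)$ shows that $A$ is $V$-good, a
contradiction.
\end{proof}

\noindent{\bf 2. Minimal pseudoconcave sets.}
Every compact $1$-pseudoconcave set is bad, and every bad set contains a
$1$-pseudoconcave one. The two classes therefore have the same minimal members.
So the sets of Section 3 turn out to be exactly the minimal compact
pseudoconcave sets studied in \cite{Sl22}.

\begin{thebibliography}{99}
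\small

\bibitem{BM} F. Bianchi, S. Mongodi, \emph{On minimal kernels and Levi currents
on weakly complete complex manifolds}, arXiv:2102.05328.

\bibitem{FS} J. E. Forn{\ae}ss, N. Sibony, \emph{Oka's inequality for currents
and applications}, Math. Ann. {\bf 301} (1995), 399--419.

\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of
real-analytic manifolds}, Ann. of Math. {\bf 68} (1958), 460--472.

\bibitem{HST} T. Harz, N. Shcherbina, G. Tomassini, \emph{On defining functions
and cores for unbounded domains I}, Math. Z. {\bf 286} (2017), 987--1002.

\bibitem{DT} Nguyen Quang Dieu, Nguyen Thi Minh Thao, \emph{Maximal
plurisubharmonic functions on complex manifolds}, arXiv:2611.39606.

\bibitem{Ra} T. J. Ransford, \emph{A short elementary proof of the
Bishop--Stone--Weierstrass theorem}, Math. Proc. Cambridge Philos. Soc.
{\bf 96} (1984), 309--311.

\bibitem{Ro} W. Rothstein, \emph{Zur Theorie der analytischen
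Mannigfaltigkeiten im Raume von $n$ komplexen Ver\"anderlichen}, Math. Ann.
{\bf 129} (1955), 96--138.

\bibitem{Sh} N. Shcherbina, \emph{On compact subsets possessing strictly
plurisubharmonic functions}, Izv. Math. {\bf 85} (2021), 605--618. Statement
numbers refer to arXiv:2004.14469.

\bibitem{Si81} N. Sibony, \emph{A class of hyperbolic manifolds}, in: Recent
developments in several complex variables, Ann. of Math. Stud. {\bf 100},
Princeton Univ. Press, 1981, 357--372.

\bibitem{Si18} N. Sibony, \emph{Levi problem in complex manifolds}, Math. Ann.
{\bf 371} (2018), 1047--1067.

\bibitem{Si20} N. Sibony, \emph{Pseudoconvex domains with smooth boundary in
projective spaces}, arXiv:2004.14694.

\bibitem{Sl86} Z. S{\l}odkowski, \emph{Local maximum property and
$q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl.
{\bf 115} (1986), 105--130.

\bibitem{Sl22} Z. S{\l}odkowski, \emph{On compact pseudoconcave sets},
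arXiv:2211.05887.

\end{thebibliography}

\end{document}
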